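\documentclass{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
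\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\oM}{\overline{M}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title[Lax pairs and ADE root systems for lattice equations]{Lax pairs and ADE root systems for integrable lattice equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider evolutionary lattice equations, with any number of fields and any range of interaction, that have infinitely many symmetries and an irreducible dispersion relation at an equilibrium. Working with formal series at the equilibrium, we prove that either the linearized equation is solvable by summations, or there is a unique Lax pair with a spectral parameter. Its Lie algebra is of type $A$, $D$, or $E$, and the number of fields is a sum of lengths in the extended affine Weyl group. The spectral curves of the fractional Volterra lattices, which govern Calabi--Yau triple Hodge integrals, appear at length one.
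\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Cohomological field theories of rank one give rise to the Hodge hierarchy~\cite{DLYZ}, which is now known to be universal among the tau-symmetric deformations of the Riemann hierarchy with non-zero dispersion~\cite{HI}. Its flows are in general infinite series in the dispersion parameter. The triple Hodge classes $\Lambda(r_1)\Lambda(r_2)\Lambda(r_3)$ with $r_1^{-1}+r_2^{-1}+r_3^{-1}=0$ stand out in two ways. Blot, Carlet, Makris, and Shadrin showed that only these classes and their limits have a constant Dubrovin--Zhang bracket~\cite{BCMS}. Moreover, their hierarchy is the fractional Volterra hierarchy~\cite{LZZ,LYZZ}, which for positive rational $r_1/r_2$ contains infinitely many commuting lattice equations
\begin{equation}\label{eq:lattice}
\dot u_n=F(u_{n-m},\dots,u_{n+m}),\qquad n\in\ZZ .
\end{equation}
This leads to the question of which integrable hierarchies can live on a lattice at all, with $u_n\in\CC^N$ and arbitrary $N$ and $m$.

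The standard definition of integrability for~\eqref{eq:lattice} is the existence of infinitely many symmetries. Lists of integrable equations are known for Volterra and Toda type lattices~\cite{Yam}, for a class of scalar equations with $m=2$~\cite{GYL}, and for a class with $m=3$~\cite{MNW}. For scalar equations of any order there are necessary conditions~\cite{Adl,MNW}, and Carpentier has determined the supports of scalar difference operators with infinitely many Lax flows~\cite{Car}. The examples suggest that an integrable equation is either solvable by elementary means or has a Lax pair with a spectral parameter, in line with Calogero's distinction between C- and S-integrability~\cite{Cal}. The Lax pairs, however, have been found case by case. We are not aware of a general theorem that produces one from the symmetries of a lattice equation, or that restricts its Lie algebra.

In this paper we prove such a theorem for all $N$ and $m$, under an irreducibility assumption on the linear part of the equation at one equilibrium. No Hamiltonian structure, recursion operator, or conservation law is assumed. Unless the linearized equation is solvable by summations, there is a unique Lax pair and there are infinitely many conserved densities. The dispersion curve then covers the curve of the spectral parameter, the fiber is a root system of type $ADE$, and $N$ is a sum of lengths in the extended affine Weyl group. For $N=1$ and Lie algebras other than $\mathfrak{sl}_2$, only two families of spectral curves remain: those of the fractional Volterra lattices and those of Adler and Postnikov~\cite{AP}.

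The proof follows a plane wave through an arbitrary small background. The resulting solution of the linearized equation has poles at resonances, and the residues are again solutions. We show that the residue operators form a Lie algebra and that, thanks to the symmetries, they generate a finite-dimensional module. The Lax pair is then the solution of a Mittag-Leffler problem. The study of integrability through resonances is due to Zakharov and Schulman~\cite{ZS}, and we use the symbolic calculus as in~\cite{SW,MNW}. The idea of looking for Lax pairs inside the linearized equation was developed, as a method for given equations, by Habibullin, Khakimova, and Poptsova~\cite{HKP}. Our residue operators are modeled on difference Galois theory~\cite{vdPS} and on \'Ecalle's alien derivations~\cite{Eca}.

The results are formal at the equilibrium. Each Taylor coefficient of the Lax pair involves finitely many sites, but we claim neither convergence nor a uniform bound on the number of sites. We also do not decide which spectral data are realized, and we do not classify the equations with given data.

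\subsection{Organization of the paper}

Sec.~\ref{sec:dispersion} introduces dispersion curves and bounds their resonances. The main theorem is stated in Sec.~\ref{sec:statement}. In Sec.~\ref{sec:linear} we construct a finite linear problem for every equation under consideration. In Sec.~\ref{sec:roots} we determine its Lie algebra and complete the proof.

\section{Lattice equations and dispersion curves}\label{sec:dispersion}

Let $E=\CC^N$. Denote by $\cA_k$ the space of homogeneous polynomials of degree $k$ in the components of the variables $u_n\in E$, $n\in\ZZ$. Put $\cA=\prod_{k\geq0}\cA_k$ and $\cA_+=\prod_{k\geq1}\cA_k$. The elements of $\cA$ are called \emph{local}. The shift $T$ acts by $Tu_n=u_{n+1}$.

A \emph{flow} is an element $F\in E\otimes\cA_+$. It defines the derivation $D_F$ with $D_Fu_n=T^nF$. The Taylor series of an analytic equation~\eqref{eq:lattice} at a constant solution is an example. A flow $G$ is a \emph{symmetry} of $F$ if $[D_F,D_G]=0$, and $\cH$ denotes the space of symmetries. A \emph{conserved density} is an element of $\cA_+/(T-1)\cA_+$ killed by $D_F$. We write the linear part of a flow $G$ as $A_G(T)u_0$, where $A_G(z)\in\End(E)[z^{\pm1}]$.

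\begin{definition}\label{def:irreducible}
A flow $F$ has \emph{irreducible dispersion} if $\det(\omega-A_F(z))$ is irreducible in $\CC[z^{\pm1},\omega]$ and does not belong to $\CC[z^{\pm j},\omega]$ for any $j\geq2$.
\end{definition}

This holds, for instance, for the Volterra, Toda, and Bogoyavlensky lattices at a general constant solution. From now on, $F$ has irreducible dispersion and $\dim\cH=\infty$.

Let $\Gamma$ be the normalization of the curve $\det(\omega-A_F(z))=0$ in $\CC^*\times\CC$. Its points are called \emph{modes}. The map $z\colon\Gamma\to\CC^*$ is finite of degree $N$. For $G\in\cH$ the matrix $A_G(z)$ commutes with $A_F(z)$, whose eigenvalues are simple for general $z$. So the matrices $A_G(z)$ commute with each other, and their joint eigenvalues are the values of regular functions $\omega_G$ at the modes over $z$.

For an algebraically closed field $\Bbbk\supseteq\CC$, let $\WW(\Bbbk)=\Bbbk^*\times\Hom_\CC(\cH,\Bbbk)$. We write this group additively and call its elements \emph{weights}. The weight of $p\in\Gamma(\Bbbk)$ is
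\[
\wt(p)=\bigl(z(p),\,G\mapsto\omega_G(p)\bigr).
\]

\begin{lemma}\label{lem:translation}
\textup{(1)} For $0\neq\chi\in\WW(\Bbbk)$, the equation $\wt(p')=\wt(p)+\chi$ has finitely many solutions.

\textup{(2)} The map $G\mapsto\omega_G$ is injective, and any two symmetries commute.
\end{lemma}

\begin{proof}
Suppose that the plane curve is invariant under $(z,\omega)\mapsto(cz,\omega+e)$. Then so is the monic polynomial $\det(\omega-A_F(z))$. The coefficient of $z^0\omega^{N-1}$ gives $e=0$, and the second condition in Def.~\ref{def:irreducible} gives $c=1$. As $\Gamma$ is birational to the plane curve, this proves (1). It also shows that $\omega_F$ is not constant.

Let $G\neq0$ be a symmetry whose lowest term has degree $k\geq2$. Evaluate $[D_F,D_G]=0$ on $k$ plane waves with general modes $p_1,\dots,p_k$. We obtain $\omega_F(p')=\sum_i\omega_F(p_i)$ for some $p'$ with $z(p')=\prod_iz(p_i)$. Differentiation shows that $d\omega_F/d\log z$ takes the same value at $p_1$ and $p_2$, so it is constant. Since $d\log z$ is not exact, $\omega_F$ is constant, a contradiction. Thus a symmetry without linear part vanishes. This applies in particular to the commutator of two symmetries.
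\end{proof}

The next lemma is where the infinite dimension of $\cH$ first enters. Its proof is Bol's bound for the rank of a web, see~\cite{PP}.

\begin{lemma}\label{lem:resonance}
Let $p_1,\dots,p_m$ be modes over an extension of $\Bbbk$ such that $\sum_i\pm\wt(p_i)\in\WW(\Bbbk)$. If $z(p_1)\notin\Bbbk$, then $z(p_1)$ is algebraic over $\Bbbk(z(p_j))$ for some $j\neq1$.
\end{lemma}

\begin{proof}
Let $Z\subset\Gamma^m$ be the $\Bbbk$-variety with generic point $(p_1,\dots,p_m)$. Discard the coordinates that are constant on $Z$, and divide the others into classes of algebraically dependent ones. Suppose that $p_1$ forms a class by itself.

At a general point of $Z$, the members of a class $\iota$ are power series in one local function $s_\iota$, and the differentials $ds_\iota$ are non-zero and pairwise non-proportional. The relation takes the form $\sum_\iota\varphi_{\iota,G}(s_\iota)=0$. Here $\varphi_{\iota,G}\in s\Bbbk[[s]]$ depends linearly on $G\in\Bbbk\otimes\cH$, and for the class of $p_1$ it equals $\pm\omega_G$ up to a constant.

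For $r\geq m$, the $r$-th powers of at most $m$ pairwise non-proportional linear forms are linearly independent. So if all $\varphi_{\iota,G}$ vanish to order $m$, they vanish identically. Hence $\omega_G$ is constant for $G$ in a subspace of finite codimension. This contradicts Lem.~\ref{lem:translation}(2).
\end{proof}

\section{Existence and type of the Lax pair}\label{sec:statement}

Let $K$ be an algebraic closure of a field of rational functions in one variable over $\CC$. Its elements are the algebraic functions of a spectral parameter. A mode in $\Gamma(K)$ is \emph{generic} if it is not in $\Gamma(\CC)$, and a weight in $\WW(K)$ is \emph{constant} if it is in $\WW(\CC)$. Since $\Gamma$ is irreducible, the group $\Aut(K/\CC)$ is transitive on generic modes.

Consider a finite-dimensional $K$-space $M$, operators $\tau\in GL(M)$ and $\partial_G\in\End(M)$ for $G\in\cH$, and a Lie algebra $\fa\subset\End(M)$ normalized by them. A \emph{linear problem} with values in $\fa$ consists of
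\[
L=\exp(\ell)\,\tau,\quad \ell\in\fa\otimes\cA_+,\qquad U_G\in\partial_G+\fa\otimes\cA_+,
\]
where tensor products are completed with respect to the degree, such that
\begin{equation}\label{eq:zc}
D_GL=(TU_G)L-LU_G,\qquad G\in\cH .
\end{equation}
This is the compatibility condition of $\psi_{n+1}=(T^nL)\psi_n$ and $\dot\psi_n=(T^nU_G)\psi_n$. A gauge transformation $g\in\exp(\fa\otimes\cA_+)$ replaces $L$ by $(Tg)Lg^{-1}$.

\begin{definition}\label{def:genuine}
(1) The linearization of $F$ is \emph{solvable} if there are a linear problem with solvable $\fa$ and a matrix $\Theta\in\Hom(M,K\otimes E)\otimes\cA$ with the following property. The substitution $\delta u_n=(T^n\Theta)\psi_n$ takes solutions of the linear problem to solutions of the linearized flows, and at $u=0$ it produces the plane wave of a generic mode.

(2) A \emph{genuine Lax pair} is a linear problem in which $M=\fa=\fg$ is a simple Lie algebra in its adjoint representation, with $\tau\in\Aut\fg$ and $\partial_G\in\fg$, subject to two conditions. The operator $\tau$ has a non-constant eigenvalue, and no gauge transformation moves $\ell$ into a proper $\tau$-stable subalgebra.
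\end{definition}

In case (1), Lie's theorem makes the system for $\tau^{-n}\psi_n$ triangular, so it is solved by finitely many sums and products. This is what happens for linear equations and for the discrete Burgers equation. The conditions in (2) say that the spectral parameter cannot be removed and that $\fg$ cannot be made smaller.

Let $\Phi$ be an irreducible root system with coweight lattice $P^\vee$. By the extended affine Weyl group we mean $P^\vee\rtimes\Aut\Phi$. The length $l(w)$ is the number of affine root hyperplanes between the fundamental alcove and its image under $w$. An element $w$ is \emph{straight} if $l(w^j)=j\,l(w)$ for all $j\geq1$. Its \emph{Newton point} is the rational coweight $\nu$ such that some power $w^j$, $j\geq1$, is the translation by $j\nu$.

\begin{theorem}\label{thm:main}
Let $F$ be a flow with irreducible dispersion and infinitely many linearly independent symmetries. If its linearization is not solvable, then $F$ has a genuine Lax pair, and the following statements hold.
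\begin{enumerate}
\item The Lie algebra $\fg$ is of type $A$, $D$, or $E$. The Lax pair is unique up to gauge transformations, isomorphisms of Lie algebras, and $\Aut(K/\CC)$. The flow $G$ is determined by $L$ and $U_G$ through Eq.~\eqref{eq:zc}.
\item The complete model of $\Gamma$ has a finite map to a smooth projective curve $\Sigma$, with $K=\overline{\CC(\Sigma)}$, whose geometric generic fiber is the root system $\Phi$ of $\fg$. The operators $\tau$ and $\partial_G$ act on the root space $\fg_\alpha$ by $z(\alpha)$ and $\omega_G(\alpha)$. In particular, $\wt$ extends to a homomorphism on the root lattice. The coefficients of $L$ and $U_G$ can be chosen to be rational functions on a finite cover of $\Sigma$.
\item For $\lambda\in\Sigma$ extend the valuation $\val_\lambda$ to $K$, and define a rational coweight $\nu_\lambda$ by $\langle\alpha,\nu_\lambda\rangle=-\val_\lambda z(\alpha)$. Then $\nu_\lambda$ is conjugate to the Newton point of a straight element $w_\lambda$, and
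\begin{equation}\label{eq:length}
N=\sum_{\lambda\in\Sigma}l(w_\lambda).
\end{equation}
\item The flow $F$ has infinitely many linearly independent conserved densities.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:scalar}
In Thm.~\ref{thm:main}, the type $D_d$ requires $N\geq\lfloor d/2\rfloor$, and the types $E_6$, $E_7$, $E_8$ require $N\geq3$, $5$, $9$, respectively. If $N=1$, then $\fg=\mathfrak{sl}_d$. If moreover $d\geq3$, there are coprime $a,b\geq1$ with $a+b=d$, a constant $\gamma\in\CC$, and $A\in K\setminus\CC$ such that $z(\varepsilon_i-\varepsilon_j)=y_i/y_j$, where $y_1,\dots,y_d$ are the roots of
\begin{equation}\label{eq:curve}
y^{a+b}+Ay^b+\gamma A^{-1}y^a+1=0.
\end{equation}
\end{corollary}

\begin{remark}
For $\gamma=0$, Eq.~\eqref{eq:curve} reads $y^a+y^{-b}=-A$. This is the spectral curve of the fractional Volterra operator $T^a+e^uT^{-b}$ at $u=0$, which corresponds to the Calabi--Yau triple Hodge class with $r_1/r_2=a/b$. For $\gamma\neq0$ it is, after a rescaling of $y$, the spectral curve of the operator $(T^b+u)^{-1}(uT^b+1)T^a$ of~\cite{AP} at a constant $u$ with $u^{-2}=\gamma$.
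\end{remark}

\section{General construction of the linear problem}\label{sec:linear}

In this section the ground field is $K$, and we keep the notation $\cA$ for local functions over $K$. The symmetries are still those defined over $\CC$.

\subsection{Symbols}

The \emph{symbol} of $f\in\cA_k$ is the coefficient of $\epsilon_1\cdots\epsilon_k$ in the value of $f$ at $u_n=\sum_i\epsilon_iz_i^nv_i$. It is a symmetric function of the pairs $(z_i,v_i)$, linear in each $v_i\in E$ and Laurent polynomial in each $z_i$. For $I\subset[k]=\{1,\dots,k\}$ put $z_I=\prod_{i\in I}z_i$. Let $f_I$ be the symbol of the part of $f$ of degree $|I|$, in the variables indexed by $I$. Then
\begin{equation}\label{eq:rules}
\begin{gathered}
(fg)_{[k]}=\sum_{I\sqcup J=[k]}f_Ig_J,\qquad (Tf)_{[k]}=z_{[k]}f_{[k]},\\
(D_Gf)_{[k]}=\sum_{\emptyset\neq B\subset[k]}f\bigl((z_B,G_B),(z_i,v_i)_{i\notin B}\bigr).
\end{gathered}
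\end{equation}
These formulas also make sense for rational symbols. The Leibniz rule and the commutation relations remain true, since each of them involves the values of the symbols at finitely many points, where they can be interpolated by Laurent polynomials.

A family of non-empty subsets of $[k]$ is \emph{nested} if any two members are disjoint or one contains the other. Let $\cQ_k$ be the space of symmetric symbols that are sums of fractions $f/\prod_IP_I(z_I)$. Here $f$ is a Laurent polynomial, $I$ runs over a nested family, and $0\neq P_I\in K[z]$. By~\eqref{eq:rules}, $\cQ=\prod_{k\geq0}\cQ_k$ is a ring on which $T^{\pm1}$ and all $D_G$ act. One may think of it as a ring of iterated sums of local functions. Singletons and the set $[k]$ can be added to any nested family.

\subsection{Residue operators}

For $j\geq1$ let $\cP_j$ be the quotient of $\cQ_j$ by the symbols with no pole along any hypersurface $z_{[j]}=c$. Put $\cP=\prod_j\cP_j$. The operators $T$ and $D_G$ descend to $\cP$, and $T$ is locally finite on each $\cP_j$.

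For $f\in\cQ_{j+m}$ there is a unique element
\[
\delta_jf=\sum_r\varphi_r\otimes f_r\in\cP_j\otimes\cQ_m
\]
such that $f-\sum_r\varphi_r(z_1,\dots,z_j)f_r(z_{j+1},\dots,z_{j+m})$ has no pole along any $z_{[j]}=c$. Indeed, consider a fraction whose family contains $[j]$. The only denominators that mix the two groups of variables are $P_I(z_{[j]}z_{I\setminus[j]})$ with $I\supsetneq[j]$, and we expand them to a finite order in $z_{[j]}-c$. Uniqueness follows by evaluating the last $m$ variables at general points.

Let $\fd=\bigoplus_j\cP_j^*$. For $\mu\in\cP_j^*$ define $R_\mu=(\mu\otimes1)\delta_j\colon\cQ\to\cQ$, and extend this linearly to $\fd$. The constant term of $R_\mu f$ is $\mu(f)$, so $R_\mu$ determines $\mu$.

\begin{lemma}\label{lem:residues}
\textup{(1)} The operators $R_\mu$ are derivations of $\cQ$, and their common kernel is $\cA$.

\textup{(2)} We have $T^{-1}R_\mu T=R_{\mu T}$ and $[R_\mu,D_G]=R_{\mu D_G}$.

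\textup{(3)} There is a Lie bracket $\cP_i^*\times\cP_j^*\to\cP_{i+j}^*$ on $\fd$ such that $[R_\mu,R_{\mu'}]=R_{[\mu,\mu']}$.

\textup{(4)} If $\varphi\in\cP_k$ is killed by all brackets, then it is represented by $f/P(z_{[k]})$ with $f\in\cA_k$.
\end{lemma}

\begin{proof}
A product $f_Ig_J$ has a pole along $z_{[j]}=c$ only if $[j]$ lies in $I$ or in $J$. A symmetric symbol with no pole along any $z_{[j]}=c$, for any $j$, has no poles at all. This gives (1). In the formula for $D_Gf$, such a pole occurs only if $B\subset[j]$ or $B\cap[j]=\emptyset$. Hence $\delta=\sum_j\delta_j$ satisfies $\delta D_G=(D_G\otimes1+1\otimes D_G)\delta$. Clearly $\delta T=(T\otimes T)\delta$. This gives (2).

Fix disjoint non-empty sets $I,J$ and constants $c,c'$. Replace one variable in $I$ by $x=\log(z_I/c)$ and one variable in $J$ by $y=\log(z_J/c')$. The only hypersurfaces $z_B=\mathrm{const}$ that contain the locus $x=y=0$ are $x=0$, $y=0$, and $x+y=0$. So the components of a symbol $f$ lie in $\kappa[[x,y]][1/(xy(x+y))]$, where $\kappa$ is the function field of this locus.

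We can take the polar part of $f$ first in $y$ and then in $x$, or in the opposite order. The results are the terms with negative powers of both variables in the expansions of $f$ in $\kappa((x))((y))$ and in $\kappa((y))((x))$. The two expansions agree on $\kappa[[x,y]][1/(xy)]$, and modulo this ring
\[
f=\sum_{m\geq1}\sum_ra_{mr}\,y^r(x+y)^{-m}.
\]
A term with $r\geq0$ contributes to neither result. A term with $r<0$ contributes only to the first one, by $y^rx^{-m}$ plus higher powers of $y$, and these contributions are linearly independent. So the two results agree if and only if the polar part of $f$ along $x+y=0$ has coefficients that are regular at $y=0$.

In particular, for $\mu\in\cP_i^*$ and $\mu'\in\cP_j^*$ the commutator $[R_\mu,R_{\mu'}]f$ depends only on $\delta_{i+j}f$. It therefore equals $R_{[\mu,\mu']}f$, where $[\mu,\mu'](\varphi)$ is the constant $[R_\mu,R_{\mu'}]\varphi$. This gives (3). Under the hypothesis of (4), the polar coefficients of $\varphi$ along each hypersurface $z_{[k]}=c$ are regular in codimension one. So they are Laurent polynomials, and (4) follows by symmetrization.
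\end{proof}

\subsection{Stable subspaces}

Let $\cV$ be the space of derivations $Y=\sum_nY(u_n)\,\partial/\partial u_n$ from $\cA$ to $\cQ$. The Lie algebra $\fd$ acts on $\cV$ by $Y\mapsto R_\mu Y$. Define commuting operators $\tau$ and $\partial_G$ on $\cV$, on $\cP$, and on $\fd$ by
\[
\tau Y=T^{-1}YT,\quad\partial_GY=[Y,D_G];\qquad
\tau\varphi=T\varphi,\quad\partial_G\varphi=D_G\varphi;\qquad
\tau\mu=\mu T,\quad\partial_G\mu=\mu D_G .
\]
By Lem.~\ref{lem:residues}(2),
\begin{equation}\label{eq:equivariance}
\tau(R_\mu Y)=R_{\tau\mu}\,\tau Y,\qquad\partial_G(R_\mu Y)=R_{\partial_G\mu}Y+R_\mu\,\partial_GY .
\end{equation}
A subspace is \emph{stable} if $\tau^{\pm1}$ and all $\partial_G$ preserve it. The joint eigenvalues of these operators are weights. If $Y\in\cV$ is an eigenvector of weight $(c,\omega)$, then $Y(u_n)=c^nT^nY(u_0)$, and $\delta u_n=e^{\omega(G)t}Y(u_n)$ solves the linearization of the flow $G$.

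For a generic mode $q$, use $s=\log(z/z(q))$ as a coordinate on $\Gamma$ at $q$. Let $J_q=K((s))/K[[s]]$, with $\tau$ and $\partial_G$ acting by the expansions of $z$ and $\omega_G$ at $q$. The matrix $A_F(z(q))$ has simple eigenvalues. Hence $J_q$ is the generalized eigenspace of weight $\wt(q)$ in $\cP_1=E^*\otimes K(z)/K[z^{\pm1}]$, and also in the space of sequences $(K\otimes E)^\ZZ$, which is the degree zero part of $\cV$. We put $\fd_q=J_q^*\cong K[[s]]$, a direct summand of $\cP_1^*$. By Lem.~\ref{lem:translation}(2), we have the following fact:
\begin{equation}\label{eq:uniformizer}
\begin{gathered}
\text{every subspace of finite codimension in $\cH$ contains a $G$}\\
\text{such that $\omega_G-\omega_G(q)$ has a simple zero at each generic mode $q$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:finite}
Let $M$ be a stable subspace of $\cV$ or of $\cP$ whose truncation at every degree is finite-dimensional.
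\begin{enumerate}
\item The space $M$ is finite-dimensional. It embeds in its truncation at degree $1$ in the case of $\cV$, and at degree $2$ in the case of $\cP$.
\item Every non-constant weight of $M$ equals $\wt(q)$ for a generic mode $q$. The corresponding generalized eigenspace embeds in $J_q$ by taking the term of degree $0$, respectively $1$.
\item A subspace of finite codimension in $\cH$ acts by zero on the sum $M_0$ of the generalized eigenspaces of constant weight.
\end{enumerate}
\end{lemma}

\begin{proof}
Filter $M$ by the degree of the lowest term. Each graded piece is finite-dimensional, and $\partial_G$ acts on it through the linear part of $G$. Suppose that the piece of degree $k$ has an eigenvector of weight $\chi=(c,\omega)$.

In the case of $\cV$, the symbol of its value on $u_0$ is a non-zero rational eigenvector of the operators $A_G(cz_{[k]})-\sum_iA_G(z_i)$, where $A_G(z_i)$ acts on $v_i$. So $\wt(p')-\sum_{i=1}^k\wt(p_i)=\chi$ for modes with $z(p_1),\dots,z(p_k)$ algebraically independent over $K$. Lem.~\ref{lem:resonance} excludes $k\geq2$. For $k=1$ we have $\chi=0$ by Lem.~\ref{lem:translation}(1), and for $k=0$ we have $\chi=\wt(p')$.

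In the case of $\cP$, the eigenvector has a simple pole along $z_{[k]}=c$. Its residue gives $\sum_{i=1}^k\wt(p_i)=\chi$ over the generic point of this hypersurface. Lem.~\ref{lem:resonance} excludes $k\geq3$. For $k=2$, Lem.~\ref{lem:translation}(1) allows at most one $\chi$, which is therefore fixed by $\Aut(K/\CC)$ and so is constant. For $k=1$ we have $\chi=\wt(p_1)$. This proves (1) and (2).

For (3), choose general constants $\zeta_1,\dots,\zeta_r\in\CC^*$. In the case of $\cV$, keep the terms of degree $0$ and evaluate the terms of degree $1$ at $z_1=\zeta_i$. In the case of $\cP$, keep the terms of degree $1$ and restrict the terms of degree $2$ to $z_2=\zeta_i$. For large $r$ this map is injective on $M_0$. Its values are exponential polynomials in $n$, respectively polar parts in one variable, of bounded order and with exponents or poles in a finite subset of $\CC^*$. Such data form a space $K\otimes_\CC V$ with $\dim V<\infty$. By~\eqref{eq:rules}, the operators $\partial_G$ act on them through a $\CC$-linear map $\cH\to\End(V)$. Its kernel is the required subspace.
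\end{proof}

Let $\Lambda=\WW(K)/\WW(\CC)$, a vector space over $\QQ$. By Lem.~\ref{lem:translation}(1), distinct generic modes have distinct non-zero classes in $\Lambda$, and we identify generic modes with their classes. The generalized eigenspaces give every finite-dimensional stable space a grading $M=\bigoplus_{\chi\in\Lambda}M_\chi$. We refer to $\chi$ as the \emph{class} of the elements of $M_\chi$.

\begin{corollary}\label{cor:image}
Let $M\subset\cV$ be finite-dimensional and stable. Then the image $\fa$ of $\fd$ in $\Hom(M,\cV)$ is dual to a finite-dimensional stable subspace of $\cP$. Every non-zero class in $\fa$ is a generic mode $q$, and $\fa_q$ is the image of $\fd_q$. The elements of $\fa_0$ commute with $\partial_G$ for $G$ in a subspace of finite codimension.
\end{corollary}

\begin{proof}
Put $\fd_{\leq j}=\bigoplus_{i\leq j}\cP_i^*$. For $Y\in M$ we have $(R_\mu Y)(u_n)=T^nR_{\mu T^n}\bigl((\tau^nY)(u_0)\bigr)$. So, for $\mu\in\fd_{\leq j}$, a given truncation of $R_\mu Y$ depends only on $Y$ and on the restriction of $\mu$ to a fixed finite-dimensional $T$-stable subspace of $\bigoplus_{i\leq j}\cP_i$. By Lem.~\ref{lem:finite}, the stable space $\fd_{\leq j}M$ embeds in its truncation at degree $1$. So $R_\mu Y$ itself depends only on such a restriction.

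The matrix coefficients of $\fd\to\Hom(M,\cV)$ are therefore elements of $\cP$, and their span has finite-dimensional truncations. It is stable by~\eqref{eq:equivariance}. Apply Lem.~\ref{lem:finite} to this span and dualize.
\end{proof}

\subsection{Jost solutions}

\begin{proposition}\label{prop:jost}
For every generic mode $p$ there is an eigenvector $X_p\in\cV$ of weight $\wt(p)$. It is unique up to a scalar.
\end{proposition}

\begin{proof}
Uniqueness follows from Lem.~\ref{lem:finite}(2). We put $X_p(u_n)=z(p)^nT^n\xi$ and construct $\xi=\sum_k\xi_k$ by induction, starting from an eigenvector $\xi_0$ of $A_F(z(p))$ for the mode $p$. In degree $k$ the equations are
\[
\Omega_G\,\xi_k=r_G,\qquad\Omega_G=A_G\bigl(z(p)z_{[k]}\bigr)-\sum_iA_G(z_i)-\omega_G(p),
\]
where $r_G\in E\otimes\cQ_k$ is determined by the lower terms. As the operators $\partial_G$ commute, $\Omega_Gr_{G'}=\Omega_{G'}r_G$.

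The $\Omega_G$ generate a commutative algebra $\mathcal B$ that is finite over $K[z_1^{\pm1},\dots,z_k^{\pm1}]$. A maximal ideal of $\mathcal B$ that contains all $\Omega_G$ gives a solution of
\[
\wt(p)+\wt(p_1)+\dots+\wt(p_k)=\wt(p'),\qquad z(p_i)=z_i .
\]
Apply Lem.~\ref{lem:resonance} with $\Bbbk=\CC$ to $p$ and the generic point of a component of the variety of solutions. It shows that one of $p_1,\dots,p_k,p'$ is defined over $K$, that is, it does not vary on this component. By the Nullstellensatz there is a non-zero $P\in K[z]$ such that
\[
\Pi\coloneqq P(z_{[k]})\prod_iP(z_i)=\sum_Gb_G\Omega_G,\qquad b_G\in\mathcal B,
\]
where the sum is finite. Then $\xi_k=\Pi^{-1}\sum_Gb_Gr_G$ solves all the equations. It is the only solution, so it is symmetric, and its denominators are nested.
\end{proof}

The next lemma expresses the symmetry of the interaction of two waves.

\begin{lemma}\label{lem:symmetry}
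Let $\alpha,\beta$ be generic modes. If $\fd_\alpha X_\beta\neq0$, then $\fd_\alpha X_\beta\cap\fd_\beta X_\alpha\neq0$.
\end{lemma}

\begin{proof}
Choose the eigenvector $\xi_0=v_p$ as a rational function of $p\in\Gamma$. By uniqueness, the symbols of $\xi^p=X_p(u_0)$ are then rational functions on $\Gamma\times(\CC^*)^k$. Let $p,p'$ be algebraically independent modes. The derivation $X_p$ extends to rational symbols that do not involve $p$ by
\[
(X_pf)_{[k]}=\sum_{B\subset[k]}f\bigl((z(p)z_B,\xi^p_B),(z_i,v_i)_{i\notin B}\bigr).
\]
The commutator $[X_p,X_{p'}]$ is a derivation from $\cA$ to rational symbols, of weight $\wt(p)+\wt(p')$. If it were non-zero, its lowest term would give $\wt(p)+\wt(p')+\sum_i\wt(p_i)=\wt(p'')$ with independent $p,p',p_i$, against Lem.~\ref{lem:resonance}. Hence
\[
X_p(\xi^{p'})=X_{p'}(\xi^p).
\]

Consider the poles of this identity along $C\times(\CC^*)^k$, where $C\subset\Gamma\times\Gamma$ is the curve with generic point $(p,p')=(\alpha,\beta)$. On the left, only the term with $B=\emptyset$ can have such a pole. Its polar coefficients in $s=\log(z(p)/z(\alpha))$ are the symbols of $(R_\mu X_\beta)(u_0)$ for $\mu=s^j\in\fd_\alpha$. By Cor.~\ref{cor:image}, the order of the pole is bounded independently of $k$. The coefficient of highest order is the value on $u_0$ of an eigenvector in $\fd_\alpha X_\beta$ of weight $\wt(\alpha)+\wt(\beta)$. The same holds on the right with $\alpha$ and $\beta$ exchanged. The two local equations of $C$ differ by a unit, so the two eigenvectors are proportional.
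\end{proof}

\begin{proposition}\label{prop:module}
The $\fd$-module $M(p)$ generated by $X_p$ is stable and finite-dimensional.
\end{proposition}

\begin{proof}
Put $M^0=KX_p$ and $M^{r+1}=M^r+\fd M^r$. These spaces are stable and, by Cor.~\ref{cor:image}, finite-dimensional. Let $\fa$ be the image of $\fd$ in $\Hom(M^0,\cV)$. For $a\in\fa_0$, the vector $aX_p$ has class $p$ and is killed by $\partial_G-\omega_G(p)$ for $G$ in a subspace of finite codimension. By~\eqref{eq:uniformizer} and Lem.~\ref{lem:finite}(2),
\begin{equation}\label{eq:line}
\fa_0X_p\subset KX_p .
\end{equation}
Let $\fd'\subset\fd$ be the stabilizer of the line $KX_p$. Then $\fd/\fd'$ is finite-dimensional, and by~\eqref{eq:line} all its weights are non-constant.

Since $\fd$ is a Lie algebra, $\bigoplus_rM^r/M^{r-1}$ is a cyclic module over the symmetric algebra of $\fd/\fd'$. Let $e\in\fd/\fd'$ be a generalized eigenvector of weight $\chi$. If $e^rX_p\neq0$ in this module for all $r$, then $\wt(p)+r\chi$ is a weight of $M^r$ for all $r$. These weights are distinct, and all but at most one are weights of modes, by Lem.~\ref{lem:finite}(2). This contradicts Lem.~\ref{lem:translation}(1). So the symmetric algebra has finitely many generators, all acting nilpotently, and the cyclic module is finite-dimensional.
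\end{proof}

\subsection{Formula for the linear problem}

Let $M$, $\tau$, $\partial_G$, $\fa$ be as in Sec.~\ref{sec:statement}. We first attach a representation of $\fd$ to an arbitrary local matrix, and then invert this construction.

\begin{lemma}\label{lem:monodromy}
Let $L=\exp(\ell)\tau$ with $\ell\in\fa\otimes\cA_+$. There is a unique $\Psi\in\exp(\fa\otimes\cQ_+)$ with $(T\Psi)\tau=L\Psi$. It satisfies $R_\mu\Psi=\Psi\rho_L(\mu)$, where $\rho_L(\mu)=\mu(\Psi)$. The map $\rho_L\colon\fd\to\fa$ is a gauge invariant homomorphism of Lie algebras, and $\rho_L(\tau\mu)=\tau\rho_L(\mu)\tau^{-1}$.
\end{lemma}

\begin{proof}
In degree $k$, the equation for $\psi=\log\Psi$ is
\begin{equation}\label{eq:psi}
(z_{[k]}-\Ad\tau)\psi_k=\ell_k+(\text{terms determined by lower degrees}).
\end{equation}
It has a unique solution in $\fa\otimes\cQ_k$. Put $\rho_L(\mu)=\Psi^{-1}R_\mu\Psi\in\fa\otimes\cQ$. Applying $R_\mu$ to $(T\Psi)\tau=L\Psi$ gives $T\rho_L(\tau\mu)=\tau\rho_L(\mu)\tau^{-1}$. So the entries of degree $m$ of the matrices $\rho_L(\mu)$, $\mu\in\cP_j^*$, span a finite-dimensional $T$-stable subspace of $\cQ_m$. For $m>0$ this subspace is zero, since $T$ has no eigenvectors there. Thus $\rho_L(\mu)$ equals its constant term $\mu(\Psi)$, and $R_\mu R_{\mu'}\Psi=\Psi\rho_L(\mu)\rho_L(\mu')$. A gauge transformation replaces $\Psi$ by $g\Psi$ and does not change $\rho_L$.
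\end{proof}

\begin{proposition}\label{prop:realization}
Let $\rho\colon\fd\to\fa$ be a homomorphism of Lie algebras with matrix coefficients in $\cP$, such that
\begin{equation}\label{eq:rho}
\rho(\tau\mu)=\tau\rho(\mu)\tau^{-1},\qquad\rho(\partial_G\mu)=[\partial_G,\rho(\mu)],\qquad[\tau,\partial_G]=0.
\end{equation}
Then there is $\Psi\in\exp(\fa\otimes\cQ_+)$ with $R_\mu\Psi=\Psi\rho(\mu)$. It is unique up to a local factor on the left, and
\begin{equation}\label{eq:lax}
L=(T\Psi)\,\tau\,\Psi^{-1},\qquad U_G=(D_G\Psi+\Psi\partial_G)\,\Psi^{-1}
\end{equation}
form a linear problem with $\rho_L=\rho$.
\end{proposition}

\begin{proof}
We construct $\ell$ degree by degree, starting from $\ell=0$. Suppose that $\rho_L=\rho$ on $\cP_j^*$ for $j<k$. On $\cP_k^*$ the difference $\rho-\rho_L$ is an element $\varphi\in\fa\otimes\cP_k$ that vanishes on brackets. By Lem.~\ref{lem:residues}(4), it is represented by some $h=f/P(z_{[k]})$ with $f$ local. We have $T\varphi=(\Ad\tau)\varphi$, so $(T-\Ad\tau)h$ has no poles. Add this local term to $\ell$. By~\eqref{eq:psi}, this changes $\psi_k$ by $h$ and leaves the lower terms unchanged. Now $\rho_L=\rho$ on $\cP_k^*$ as well. In the limit we obtain $L$ and $\Psi$.

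For two solutions $\Psi$ and $\Psi'$, the ratio $\Psi'\Psi^{-1}$ is killed by all $R_\mu$, so it is local. By Lem.~\ref{lem:residues}(2) and~\eqref{eq:rho},
\[
R_\mu(D_G\Psi+\Psi\partial_G)=(D_G\Psi+\Psi\partial_G)\rho(\mu).
\]
Hence $U_G$ is local too. Eq.~\eqref{eq:zc} follows from~\eqref{eq:lax} by direct substitution.
\end{proof}

\begin{corollary}\label{cor:solvable}
If the image of $\fd$ in $\End M(p)$ is solvable, then the linearization of $F$ is solvable.
\end{corollary}

\begin{proof}
By Cor.~\ref{cor:image} and~\eqref{eq:equivariance}, Prop.~\ref{prop:realization} applies to $M=M(p)$. The evaluation map $\Xi\colon Y\mapsto Y(u_0)$ satisfies $R_\mu\Xi=\Xi\rho(\mu)$. So $\Theta=\Xi\Psi^{-1}$ is local, and $Y(u_n)=(T^n\Theta)(T^n\Psi)\tau^nY$ for $Y\in M$. The matrix $(T^n\Psi)\tau^ne^{t\partial_G}$ is a fundamental solution of the linear problem. Therefore $\Theta$ takes all its solutions to solutions of the linearized flows, and $X_p$ is one of the images.
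\end{proof}

\section{The root system}\label{sec:roots}

It remains to determine the Lie algebra that acts on $M(p)$. The idea is that a mode plays two roles: it labels a vector $X_\alpha$ of the module and a space $\fd_\alpha$ of operators. Lem.~\ref{lem:symmetry} exchanges these roles, so the non-zero classes of the module are roots. They are all Galois conjugate, which forces them to have the same length.

\begin{example}
The Bogoyavlensky lattice $\dot u_0=(1+u_0)(u_2+u_1-u_{-1}-u_{-2})$ has the dispersion relation $\omega(z)=z^2+z-z^{-1}-z^{-2}$. The linear term of the Jost solution with $z(p)=z$ is
\[
\xi_1(z_1)=\frac{\omega(z)+\omega(z_1)}{\omega(z)+\omega(z_1)-\omega(zz_1)}
=\frac{z^2z_1^2\,\bigl(\omega(z)+\omega(z_1)\bigr)}{(1-z)(1-z_1)(1-zz_1)(1+z+zz_1)(1+z_1+zz_1)} .
\]
The residues at the last two factors are waves with $zz_1=-1-z$ and $zz_1=-z/(1+z)$. Repeating the procedure produces only these two values, $z$, and the three inverses. They are the ratios of the roots of a cubic $y+y^{-2}=\mathrm{const}$, and they form a root system of type $A_2$.
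\end{example}

\subsection{The Lie algebra}

Fix a generic mode $p$. Put $M=M(p)$, let $\fa\subset\End(M)$ be the image of $\fd$, and let $\Phi\subset\Lambda$ be the set of non-zero classes in $M$. We regard $\Phi$ also as a set of generic modes.

For $q\in\Phi$, the space $M_q$ contains $X_q$, so $M(q)\subset M$. These two spaces are conjugate under $\Aut(K/\CC)$. They have the same dimension, and hence $M(q)=M$. So the stabilizer $\cG\subset\Aut(K/\CC)$ of $M$ is transitive on $\Phi$.

\begin{lemma}\label{lem:abelian}
The Lie algebra $\fa_0$ is abelian.
\end{lemma}

\begin{proof}
For $\beta\neq0$ the space $\fa_\beta$ is a cyclic $K[[s]]$-module. By Cor.~\ref{cor:image} and~\eqref{eq:uniformizer}, $\ad\fa_0$ acts on it $K[[s]]$-linearly, hence by commuting operators. So $[\fa_0,\fa_0]$ commutes with all such $\fa_\beta$. By~\eqref{eq:line}, it kills $X_p$, and $M$ is generated from $X_p$ by the $\fa_\beta$ with $\beta\neq0$. Thus $[\fa_0,\fa_0]=0$.
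\end{proof}

\begin{proposition}\label{prop:ade}
Suppose that $\fa$ is not solvable. Then its quotient $\fg$ by the radical is simple of type $A$, $D$, or $E$. The subspace $\fg_0$ is a Cartan subalgebra, and the root spaces are the $\fg_\alpha$ with $\alpha\in\Phi$.
\end{proposition}

\begin{proof}
\emph{Step 1: an irreducible quotient.} Denote by $s$ the logarithm of the unipotent part of $\tau$ on $M$. On each $M_q\subset J_q$ this agrees with the earlier meaning of $s$. Let $\fb\subset\End(M)$ be spanned by $\fa$, by $s$, and by the grading operators $\Hom(\Lambda,K)$. It is a Lie algebra with $[\fb,\fb]\subset\fa$.

A $\fb$-submodule that is not contained in $M_0$ contains some $X_q$, so it equals $M$. Let $M'$ be the largest $\fb$-submodule in $M_0$. Then $\oM=M/M'$ is irreducible. So $\fb$ acts on $\oM$ through scalars and a semisimple Lie algebra $\fg$, which is a quotient of $\fa$. On $M'$ the algebra $\fa$ acts through $\fa_0$. By Lem.~\ref{lem:abelian}, the kernel of $\fa\to\fg$ is therefore solvable, and it is the radical.

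The algebra $\fg_0$ is abelian and is the centralizer of a toral subalgebra. So it is a Cartan subalgebra. On $\oM$ the nilpotent operator $s$ lies in $\fg_0+K$, so it vanishes there. It follows that $M_q=KX_q$ for $q\in\Phi$. For $\alpha\neq0$ the space $\fg_\alpha$ is cyclic under $\ad s$, so its dimension is at most one. Thus the roots of $\fg$ are in bijection with the set $\Delta$ of its non-zero classes. We choose $\mathfrak{sl}_2$-triples $(e_\alpha,h_\alpha,e_{-\alpha})$.

\emph{Step 2: the roots.} We claim that in $\oM$
\begin{equation}\label{eq:exchange}
\text{if $\beta\in\Phi$ and $e_\alpha X_\beta\neq0$, then $\alpha\in\Phi$ and $\fg_\beta X_\alpha=\fg_\alpha X_\beta$.}
\end{equation}
The space $\fd_\alpha X_\beta\subset M$ is a line. For $\alpha+\beta\neq0$ this follows from Step~1. For $\alpha+\beta=0$, it is a cyclic $K[[s]]$-module inside $M_0$, and we use Lem.~\ref{lem:finite}(3) and~\eqref{eq:uniformizer}. By Lem.~\ref{lem:symmetry}, this line lies in $\fd_\beta X_\alpha\subset M(\alpha)$. So the $\fb$-submodule $M\cap M(\alpha)$ is not contained in $M'$, and it equals $M$. Comparing dimensions gives $M(\alpha)=M$, so $\alpha\in\Phi$. Now $\fd_\beta X_\alpha$ is a line too, and the claim follows.

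Each $e_\alpha$ acts non-trivially either on $\oM_0$ or on some $X_\beta$. In both cases $\alpha\in\Phi$. So $\Delta$ is a non-empty $\cG$-invariant subset of $\Phi$, and hence $\Delta=\Phi$.

\emph{Step 3: one root length.} The group $\cG$ acts on the $\QQ$-span of $\Phi$ through a finite group. For an invariant positive definite form, all elements of $\Phi$ have the same length. So a line contains at most two of them. In particular, for $\beta\neq\pm\alpha$ the $\alpha$-string through $\beta$ has at most two roots, and $\fg$ is simply laced.

\emph{Step 4: simplicity.} First, $h_\beta X_\beta\neq X_\beta$ for $\beta\in\Phi$. Otherwise $e_{-\beta}X_\beta$ would be non-zero with $h_\beta$-eigenvalue $-1$. By~\eqref{eq:exchange} it would be a multiple of $e_\beta X_{-\beta}$, so $X_{-\beta}$ would have eigenvalue $-3$. Then $e_\beta^3X_{-\beta}\neq0$, although $2\beta\notin\Phi$.

Now let $\alpha$ and $\beta$ belong to different simple ideals, and suppose that $e_\alpha X_\beta\neq0$. By~\eqref{eq:exchange}, both $e_\alpha X_\beta$ and $e_\beta X_\alpha$ are non-zero multiples of $X_{\alpha+\beta}$. By Step~3, the vectors $X_\alpha$ and $X_{\alpha+\beta}$ span a two-dimensional irreducible module for the triple of $\beta$. So $h_\beta X_{\alpha+\beta}=X_{\alpha+\beta}$. Since $[h_\beta,e_\alpha]=0$, we obtain $h_\beta X_\beta=X_\beta$, a contradiction. Thus every simple ideal that does not contain $e_\beta$ kills $X_\beta$. It then acts trivially on the irreducible module $\oM$, so there is no such ideal.
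\end{proof}

For the rest of the paper $\fa$ is not solvable, and $\rho\colon\fd\to\fg$ is the projection. The operators $\tau$ and $\partial_G$ induce an automorphism and derivations of $\fg$, which act on $\fg_\alpha$ with weight $\wt(\alpha)$. They preserve every root space. So $\tau$ lies in the maximal torus, $\partial_G$ lies in $\fg_0$, and $\wt$ extends to a homomorphism on the root lattice $Q$.

\subsection{The spectral curve and the affine Weyl group}

The mode $p$ identifies $\CC(\Gamma)$ with a subfield $\CC(p)\subset K$. The group $\cG$ contains $\Aut(K/\CC(p))$ as a subgroup of index $|\Phi|$. Its fixed field contains the symmetric functions of the $z(\alpha)$, $\alpha\in\Phi$, which are not all constant. So this fixed field is the function field of a smooth projective curve $\Sigma$. Since $\cG$ contains an open subgroup, it is the full group $\Aut(K/\CC(\Sigma))$. The geometric generic fiber of $\Gamma\to\Sigma$ is the orbit $\cG p=\Phi$. The group $\cG$ acts semilinearly on $\fg$, so it acts on $\Phi$ by automorphisms of the root system.

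The second half of the next proof is a standard argument on straight elements, cf.~\cite{HN}.

\begin{lemma}\label{lem:straight}
Each $\nu_\lambda$ is conjugate to the Newton point of a straight element $w_\lambda$, and Eq.~\eqref{eq:length} holds.
\end{lemma}

\begin{proof}
Write $\nu=\nu_\lambda$. The number of poles of $z$ over $\lambda$, counted with multiplicity, is $\sum_{\alpha\in\Phi}\max(\langle\alpha,\nu\rangle,0)$. The sum of these numbers over $\lambda$ is $\deg z=N$. So it suffices to find a straight element of this length.

Let $\sigma\in\Aut\Phi$ generate the local monodromy at $\lambda$. It fixes $\nu$. For $\beta\in Q^\sigma$, the function $z(\beta)$ is unramified at $\lambda$, so $\nu$ is integral on $Q^\sigma$. This sublattice is a direct summand of $Q$. Hence some $\varpi\in P^\vee$ agrees with $\nu$ on $Q^\sigma$, and $\nu$ is the $\sigma$-average of $\varpi$. If $\nu=0$, take $w_\lambda=1$. Otherwise the affine map $x\mapsto\sigma x+\varpi$ translates some line by $\nu$.

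Choose a general point $x_0$ on this line and an alcove $\mathcal C$ with $x_0$ in its closure. The affine root hyperplanes that contain the line define a finite reflection group. Compose our map with an element of this group so that the result $w$ preserves the chamber of this group that contains $\mathcal C$. The hyperplanes between $\mathcal C$ and $w^j\mathcal C$ are then exactly those that cross the segment from $x_0$ to $x_0+j\nu$. Their number is proportional to $j$, because $w$ permutes the hyperplanes. It is asymptotic to $j\sum_\alpha\max(\langle\alpha,\nu\rangle,0)$, so it equals this number. Conjugating $\mathcal C$ to the fundamental alcove gives $w_\lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Cor.~\ref{cor:solvable}, the algebra $\fa$ is not solvable, so the results above apply. Part (3) is Lem.~\ref{lem:straight}.

\subsubsection{Existence}
Apply Prop.~\ref{prop:realization} to $\rho\colon\fd\to\fg\subset\End(\fg)$. The eigenvalues $z(\alpha)$ of $\tau$ are non-constant. The map $\rho_L=\rho$ is surjective and gauge invariant, so by Lem.~\ref{lem:monodromy} we cannot move $\ell$ into a proper $\tau$-stable subalgebra. Thus the Lax pair is genuine.

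By Lem.~\ref{lem:finite}(1), the space $M$ has a basis defined over a finite extension of $\CC(\Sigma)$. Then $\fg$, $\rho$, $\tau$, and $\partial_G$ are defined over this extension. So are $L$ and $U_G$, if at each step in the proof of Prop.~\ref{prop:realization} we replace $h$ by the average of its Galois conjugates. This completes the proof of (2).

\subsubsection{Uniqueness}
Let $L'$, $U'_G$ be another genuine Lax pair, with algebra $\fg'$ and constant terms $\tau'$, $\partial'_G$. Let $\Psi'$ be given by Lem.~\ref{lem:monodromy}. By~\eqref{eq:zc}, the matrix $Z=D_G\Psi'+\Psi'\partial'_G-U'_G\Psi'$ satisfies $(TZ)\tau'=L'Z$. It has no constant term, so $Z=0$. Applying $R_\mu$ shows that $\rho_{L'}$ satisfies~\eqref{eq:rho}. The map $\rho_{L'}$ is surjective, since by Prop.~\ref{prop:realization} we can move $\ell'$ into its image.

The matrix coefficients of $\rho_{L'}$ form a finite-dimensional stable subspace of $\cP$ with a non-constant weight. After an automorphism of $K$, this weight is $\wt(p)$. By Lem.~\ref{lem:finite}(2), an eigenvector of this weight in $\cP$ is unique up to a scalar. So $\rho_{L'}$ and $\rho$ have a common non-zero matrix coefficient, and $\ker\rho_{L'}+\ker\rho\neq\fd$. Both kernels are maximal ideals, so they coincide. The resulting isomorphism $\fg'\cong\fg$ identifies $\rho_{L'},\tau',\partial'_G$ with $\rho,\tau,\partial_G$, and $\Psi'\Psi^{-1}$ is the required gauge transformation.

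\subsubsection{Recovering the flows}
Let $\ell^\alpha(z)$ be the symbol of the $e_\alpha$-component of the linear part of $\ell$. By~\eqref{eq:psi}, the $e_\alpha$-coefficient of $\rho$ begins with $\ell^\alpha(z)/(z-z(\alpha))$. This coefficient is an eigenvector of weight $\wt(\alpha)$. By Lem.~\ref{lem:finite}(2),
\[
\eta_\alpha\coloneqq\ell^\alpha(z(\alpha))
\]
is a non-zero left eigenvector of $A_F(z(\alpha))$ for the mode $\alpha$.

The difference $H$ of two flows that satisfy~\eqref{eq:zc} with the same $U_G$ has $D_HL=0$. If $H_k$ is its lowest symbol, then $\eta_pH_k=0$ on the hypersurface $z_{[k]}=z(p)$. As $H_k$ is defined over $\CC$, the same holds for the conjugates of $\eta_p$ over $\CC(z(p))$, which span $K\otimes E^*$. So $H_k$ vanishes on this hypersurface. Since $z(p)$ is transcendental, $H_k=0$. Together with Prop.~\ref{prop:ade}, this completes the proof of (1).

\subsubsection{Conserved densities}
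Choose $\lambda$ with $\nu=\nu_\lambda\neq0$, and expand all coefficients in a local parameter $t$ at a point over $\lambda$. Regard $\nu$ as an element of $\fg_0$, and write $\fg=\fm\oplus\fm^\perp$, where $\fm$ is its centralizer. If $\langle\alpha,\nu\rangle\neq0$, then $z_{[k]}-z(\alpha)$ is invertible in $\CC[z_1^{\pm1},\dots,z_k^{\pm1}]((t))$. So we can find, degree by degree, an $\fm^\perp$-valued $g$ such that
\[
\exp(-Tg)\,L\exp(g)=\exp(\tilde\ell)\,\tau
\]
with $\fm$-valued $\tilde\ell$. In each degree, $g$ and $\tilde\ell$ are Laurent series in $t$ with local coefficients. The transformed matrix $\tilde U_F$ is $\fm$-valued too, since its lowest component in $\fm^\perp$ would be killed by $T-\Ad\tau$. Pairing~\eqref{eq:zc} with $\nu$ by the Killing form gives
\[
D_F(\nu,\tilde\ell)=(T-1)(\nu,\tilde U_F).
\]
So the coefficient of each power of $t$ in $(\nu,\tilde\ell)$ is a conserved density.

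The quadratic part of $(\nu,\tilde\ell)$ is $(\nu,\ell_2)+\frac12(\nu,[Tg_1,\tau g_1])$. The components of $g_1$ have the symbols $g^\alpha(z)=\ell^\alpha(z)/(z-z(\alpha))$. Restrict the quadratic symbol to $(z_1,z_2)=(z,z^{-1})$, which kills $(T-1)\cA$. The result is a Laurent polynomial in $z$ plus a non-zero multiple of
\[
\sum_{\alpha}\langle\alpha,\nu\rangle\Bigl(\frac z{z(\alpha)}-\frac{z(\alpha)}z\Bigr)\,g^\alpha(z)\otimes g^{-\alpha}(z^{-1}).
\]
For $\langle\alpha,\nu\rangle\neq0$, the term of $\alpha$ has a simple pole at $z=z(\alpha)$, with residue a non-zero multiple of $\eta_\alpha\otimes\eta_{-\alpha}$. The poles do not cancel, because the $\eta_\alpha$ with a given value of $z(\alpha)$ are linearly independent. If our densities spanned a finite-dimensional space, this function would lie in $(E^*)^{\otimes2}\otimes\CC((t))[z^{\pm1}]$ and would have no such poles. This proves (4). \qed

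\subsection{Proof of Corollary~\ref{cor:scalar}}

Choose $\lambda$ with $\nu_\lambda\neq0$. Write $w_\lambda$ as a product of $l(w_\lambda)$ simple affine reflections and an automorphism $\theta$ of the affine Dynkin diagram. Since $w_\lambda$ has infinite order, these reflections meet every $\theta$-orbit of nodes. So $N$ is at least the number of such orbits. This number is at least $\lfloor d/2\rfloor$ for $D_d$, and at least $3$, $5$, $9$ for $E_6$, $E_7$, $E_8$.

Let $N=1$. Then $\Phi=A_{d-1}$, and $\lambda$ is unique. Assume $d\geq3$. The automorphism $\theta$ is transitive on a $d$-gon, so it is a rotation. Hence the local monodromy $\sigma$ lies in the Weyl group $S_d$. The function $z$ has a single pole, so $\sigma$ is transitive on the roots with $\langle\alpha,\nu_\lambda\rangle>0$. Therefore the coordinates of $\nu_\lambda$ take only two values, the larger one $a$ times and the smaller one $b$ times. There are $ab$ such roots, each with $\langle\alpha,\nu_\lambda\rangle=1/(ab)$, and transitivity forces $\gcd(a,b)=1$.

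Write $z(\varepsilon_i-\varepsilon_j)=y_i/y_j$ with $\prod_iy_i=1$, and let $c_j$ be the elementary symmetric functions of the $y_i$. Let $\Sigma'\to\Sigma$ be the cover of degree at most two that corresponds to the subgroup of $\cG$ acting through $S_d$. This subgroup permutes the $y_i$ up to a common $d$-th root of unity. So $\prod_jc_j^{m_j}\in\CC(\Sigma')$ whenever $d$ divides $\sum_jjm_j$. These functions have poles only over $\lambda$.

At one point over $\lambda$, exactly $a$ of the $y_i$ have valuation $-1/(ad)$, and the others have valuation $1/(bd)$. Thus $\val c_a=-1/d$, and $\val c_j>-1/d$ for $j\neq a$. If $\Sigma'\neq\Sigma$, there is a second point over $\lambda$, at which $a$ and $b$ exchange roles.

Let $0<j<d$ with $j\neq a$, and also $j\neq b$ if $\Sigma'\neq\Sigma$. Then $c_j^d$ has no poles, so $c_j$ is constant. Choose $0<m<d$ such that $d$ divides $j+ma$. If $c_j\neq0$, then $c_jc_a^m\in\CC(\Sigma')$ has the non-integral valuation $-m/d$. Hence $c_j=0$. Finally, $c_ac_b\in\CC(\Sigma')$ has all valuations greater than $-2/d>-1$, so it is constant. After multiplying the $y_i$ by a constant, we obtain Eq.~\eqref{eq:curve}. \qed

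\end{document}
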